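\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{array,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\M{\mathbb M}
\def\Sph{\mathbb S}
\def\Hyp{\mathbb H}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{A Short Proof of the Symmetric Coning Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulze and Whiteley showed that (a) symmetric infinitesimal motions and
self-stresses, (b) symmetry regular points, and (c) symmetry-preserving finite
flexes at such points all pass between a framework in $\E^d$, its cones, and its
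images in $\Sph^d$ and $\Hyp^d$. We give a short, self-contained proof which
treats the Euclidean and Minkowskian signatures and all point groups together.
It uses no orbit rigidity matrix and quotes no theorem of rigidity theory. The
only tool beyond linear algebra and elementary calculus is the constant rank
theorem. The joints need not span the space.

We also show that for general cones in Minkowskian space, part (c) holds when
the span of the cone is non-degenerate, and can fail otherwise.
\end{abstract}

\section{Introduction}

A flexible framework need not remain flexible when it is projected into a space
of different curvature. Yet some mechanisms, among them the symmetric Bricard
octahedra, exist in Euclidean, spherical and hyperbolic space alike. Schulze and
Whiteley \cite{SW} explained this with a transfer theorem: at a configuration
which is regular for its symmetry, the existence of a symmetry-preserving finite
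flex does not depend on which of the three metrics is used. Our purpose is to
give a simpler proof of their theorem, including its first-order part.

Without symmetry, the first-order part is classical. It goes back to Pogorelov
\cite[Chapter V]{Pog} and, for cones, to Whiteley \cite{Wcones}. Saliola and
Whiteley \cite{SalW} prove it with an explicit map of velocities, and Izmestiev
\cite{Izm1,Izm2} proves it through statics. With symmetry, the proof in
\cite{SW} rests on the theory of the orbit rigidity matrix \cite{SWorbit}. That
matrix is enlarged, row reduced and rescaled, first in $\E^{d+1}$ and then in
the Minkowskian space $\M^{d+1}$. Clinch, Nixon, Schulze and Whiteley
\cite[\S4]{CNSW} later extended the spherical transfer to joints on the equator,
using gain graphs for free actions. In \S\ref{sec:cone} we never pass to a
quotient by the group. The velocity map commutes with the symmetries, so joints
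and bars with non-trivial stabilizers need no special treatment. The formulas
themselves are not new: (\ref{eq:lift}) and (\ref{eq:strain}) are those of
\cite[\S4]{SalW}, written for arbitrary scalars and either signature, and the
treatment of stresses is close to that in \cite[\S3]{Izm2}.

The main saving is in the finite part. In \cite{SW} this is deduced from
Schulze's symmetric version \cite{Sch} of the theorem of Asimow and Roth
\cite{AR}. Schulze's proof block-diagonalizes the rigidity matrix, shows that a
spanning configuration is symmetry regular for the complete graph, compares the
level manifolds of the two graphs, and appeals to real algebraic geometry to
obtain a path. The result, as quoted in \cite{SW}, is one implication for
spanning frameworks in Euclidean space. The transfer also needs the converse and
a hyperbolic version. More recent theorems of Asimow--Roth type in other spaces
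\cite{Dewar,AH} use the theory of proper Lie group actions; see also
\cite{DLMNSV} for Fuchsian symmetry in the hyperbolic plane.

In \S\ref{sec:finite} we keep two ideas of Asimow and Roth, the use of the
constant rank theorem and of the semicontinuity of rank. However, we never show
that the configurations congruent to a given one form a manifold. It is enough
to follow a single analytic path, and to know that a path which preserves all
distances starts with a trivial velocity (Lemma~\ref{lem:trivial}). This
elementary fact, for which we claim no priority, involves neither the graph nor
the group. One argument then serves for $\E^d$, $\Sph^d$ and $\Hyp^d$, whether
or not the joints span.

\subsection{Overview}

Table~\ref{tab:overview} lists the parts of the transfer theorem, with their
numbers in the arXiv version of \cite{SW}. Each is proved here with no
additional hypothesis.

\begin{table}[ht]
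\centering
\begin{tabularx}{\textwidth}{|X||p{3.1cm}|p{1.7cm}|}
\hline
What is transferred from $\E^d$ & In \cite{SW} & Here\\
\hline\hline
Symmetric infinitesimal motions, trivial motions and self-stresses, to cones in
$\E^{d+1}$ and $\M^{d+1}$ & 3.1, 3.4, 3.6, 5.2, 5.3 & \ref{thm:first}\\
\hline
Symmetry regular points, to cones in $\E^{d+1}$ & 4.1(i), (ii) &
\ref{thm:regular}\\
\hline
Symmetric finite flexes at these points, to cones in $\E^{d+1}$ & 4.2 &
\ref{thm:finite}\\
\hline
All of the above, to $\Sph^d$ and $\Hyp^d$ & 3.7, 4.1(iii), 4.2, 5.4, 5.5, 6.2 &
\ref{thm:curved}\\
\hline
\end{tabularx}
\caption{The parts of the transfer theorem.}
\label{tab:overview}
\end{table}

\section{Background}

\subsection{Frameworks in $\E^m$ and $\M^m$}

For $\eps=\pm1$, equip $\R^m$ with the form
\[
\ip{a}{b}=a_1b_1+\dots+a_{m-1}b_{m-1}+\eps\,a_mb_m .
\]
This is $\E^m$ if $\eps=1$, when we also write $a\cdot b$, and $\M^m$ if
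$\eps=-1$. A vector $a$ is \emph{null} if $\ip aa=0$ and \emph{timelike} if
$\ip aa<0$. The form is positive definite on the orthogonal complement of a
timelike vector. A linear map $A$ is \emph{skew} if $\ip{Aa}{b}=-\ip{a}{Ab}$ for
all $a,b$.

A \emph{framework} $(G,p)$ is a finite simple graph $G=(V,E)$ with a joint
$p_i\in\R^m$ for each $i\in V$. The \emph{squared distance} of a pair $i,j$ is
$\ip{p_i-p_j}{p_i-p_j}$, and the \emph{edge function} $f_G(p)$ lists these
numbers for $ij\in E$. A \emph{finite motion} is an analytic path $x(t)$,
$0\le t\le1$, with $x(0)=p$ and $f_G(x(t))$ constant. It is a \emph{finite flex}
if for each $t>0$ the squared distance of some pair differs from its initial
value.

An \emph{infinitesimal motion} is an assignment of vectors $u_i\in\R^m$ with
\[
\ip{p_i-p_j}{u_i-u_j}=0\qquad(ij\in E).
\]
It is \emph{trivial} if $u_i=Ap_i+b$ for a skew map $A$ and a vector $b$. In
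that case the equation holds for all pairs $i,j$. A \emph{self-stress} is an
assignment of scalars $\omega_{ij}=\omega_{ji}$ to the edges with
$\sum_{j:\,ij\in E}\omega_{ij}(p_i-p_j)=0$ at each vertex $i$.

\subsection{Symmetry and regular points}

Let $S$ be a group of orthogonal matrices which preserve the form, and let $S$
act on $G$ by automorphisms. The action need not be free. Put
\[
P=\{y\in(\R^m)^V:\ y_{s(i)}=sy_i\text{ for all }s\in S,\ i\in V\}.
\]
A configuration, an infinitesimal motion or a path is \emph{$S$-symmetric} if it
lies in the vector space $P$. A self-stress is \emph{$S$-symmetric} if it is
constant on orbits of edges.

For $p\in P$, let $Z(p)$ be the space of $S$-symmetric infinitesimal motions of
$(G,p)$, and let $T(p)$ be the subspace of trivial ones. Thus $Z(p)$ is the
kernel of the differential of $f_G|_P$ at $p$. The point $p$ is
\emph{$S$-regular} if the rank of this differential is maximal over $P$, that
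is, if $\dim Z(p)$ is minimal. The minors of the differential are polynomials in
$p$, so the $S$-regular points are open and dense in $P$.

We use the \emph{constant rank theorem} in the following standard form. If the
differential of a real analytic map $f$ has constant rank near $p$, then near
$p$ the set $f^{-1}(f(p))$ is an analytic submanifold whose tangent space at $p$
is $\ker df(p)$.

\section{Coning symmetric frameworks in both signatures}\label{sec:cone}

\subsection{Cones and the cone joint}\label{sec:pin}

Let $(G,p)$ be a framework in $\E^d$. The graph $G*o$ has one more vertex $o$,
adjacent to all the others. A \emph{cone over $(G,p)$} is a framework $(G*o,q)$
in $\E^{d+1}$ or $\M^{d+1}$ with
\[
q_o=0,\qquad q_i=\alpha_i(p_i,1),\quad \alpha_i\ne0\qquad(i\in V).
\]
Given a symmetry group $S$ in $\E^d$ acting on $G$, the maps $s^*(a,h)=(sa,h)$
form a group $S^*$ which preserves both forms on $\R^{d+1}$. It acts on $G*o$,
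fixing $o$. Comparing coordinates, we see that $q$ is $S^*$-symmetric exactly
when $\alpha$ is constant on vertex orbits and $p$ is $S$-symmetric.

Call a configuration, velocity assignment or path $y$ for $G*o$ \emph{pinned} if
$y_o=0$. If $y$ is symmetric, then $y_o$ lies in the space $F$ of vectors fixed
by $S^*$. So $(y_i-y_o)_i$ is symmetric and pinned, and it has the same
differences as $y$. Writing $Z_o$ and $T_o$ for the pinned parts of $Z$ and $T$,
we get
\[
Z(q)=Z_o(q)\oplus F,\qquad T(q)=T_o(q)\oplus F .
\]
Hence pinning has no effect on regularity, or on the existence of a symmetric
non-trivial infinitesimal motion or a symmetric finite flex.

\subsection{Motions and stresses}

\begin{theorem}[First-order transfer]\label{thm:first}
Let $(G*o,q)$ be an $S^*$-symmetric cone over $(G,p)$, in $\E^{d+1}$ or
$\M^{d+1}$. Then
\begin{enumerate}
\item[(i)] there is a linear isomorphism $Z(p)\to Z_o(q)$;
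\item[(ii)] it maps $T(p)$ onto $T_o(q)$;
\item[(iii)] $Z(p)\ne T(p)$ if and only if $Z(q)\ne T(q)$;
\item[(iv)] the two frameworks have isomorphic spaces of symmetric
self-stresses.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For pinned velocities $v$, the bar $oi$ requires $\ip{q_i}{v_i}=0$. This
says that
\begin{equation}\label{eq:lift}
v_i=\alpha_i\,(u_i,\,-\eps\,p_i\cdot u_i)
\end{equation}
for a unique $u_i\in\R^d$. Then
$\ip{q_i}{v_j}=\alpha_i\alpha_j(p_i-p_j)\cdot u_j$, and so
\begin{equation}\label{eq:strain}
\ip{q_i-q_j}{v_i-v_j}=\alpha_i\alpha_j\,(p_i-p_j)\cdot(u_i-u_j).
\end{equation}
Thus $v$ is an infinitesimal motion if and only if $u$ is. Moreover
$s^*v_i=\alpha_{s(i)}(su_i,-\eps\,p_{s(i)}\cdot su_i)$, which equals $v_{s(i)}$
if and only if $su_i=u_{s(i)}$.

(ii) The pinned trivial motions are $v_i=Bq_i$ with $B$ skew, that is, with
\[
B=\begin{pmatrix}A&b\\-\eps b^T&0\end{pmatrix},\qquad A^T=-A,\quad b\in\R^d .
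\]
Since $p_i\cdot Ap_i=0$, the vector $Bq_i$ is (\ref{eq:lift}) with $u_i=Ap_i+b$.

(iii) This follows from (i), (ii) and \S\ref{sec:pin}.

(iv) For scalars $\lambda$ on the edges of $G*o$, equilibrium at $i\in V$ reads
\[
\Big(\lambda_{oi}+\sum_j\lambda_{ij}\Big)q_i=\sum_j\lambda_{ij}q_j ,
\]
where $j$ runs over the neighbors of $i$ in $G$. The last coordinate says that
$\lambda_{oi}=\sum_j\lambda_{ij}(\alpha_j/\alpha_i-1)$. Given this, the other
coordinates say that $\sum_j\lambda_{ij}\alpha_j(p_i-p_j)=0$. Equilibrium at $o$
follows by summing the equations at the other vertices. So
$\omega_{ij}=\alpha_i\alpha_j\lambda_{ij}$ defines an isomorphism between the
spaces of self-stresses. As $\alpha$ is constant on orbits, $\lambda$ is
symmetric if and only if $\omega$ is.
\end{proof}

For the trivial group, it follows that coning preserves infinitesimal rigidity
and independence, and hence the property of being isostatic.

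\section{Finite flexes under coning}\label{sec:finite}

\subsection{Transfer at regular points}

\begin{theorem}[Transfer of regular points]\label{thm:regular}
In the setting of Theorem~\ref{thm:first}, $p$ is $S$-regular if and only if $q$
is $S^*$-regular.
\end{theorem}

\begin{proof}
We have $\dim Z(q)=\dim Z(p)+\dim F$ for every symmetric cone, and every
symmetric $p$ has such a cone (take all $\alpha_i=1$). The translates of
symmetric cones by vectors of $F$ are the symmetric configurations $y$ in which
every $y_i-y_o$, $i\in V$, has non-zero last coordinate. They form a non-empty
open set, which therefore contains an $S^*$-regular point. So the minimal values
of $\dim Z$ for $G*o$ and for $G$ also differ by $\dim F$.
\end{proof}

To pass to finite flexes we use the following condition on a configuration $p$
in $\E^m$ or $\M^m$:
\begin{equation}\label{eq:N}
\text{no non-zero null vector is orthogonal to all the differences }p_i-p_j.
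\tag{N}
\end{equation}
In $\E^m$ it always holds. In $\M^m$ it holds if the joints affinely span the
space, and more generally if the span of the differences contains a timelike
vector.

\begin{lemma}\label{lem:trivial}
Let $x(t)$ be a differentiable path of configurations along which all squared
distances are constant. If $x(0)$ satisfies \textup{(\ref{eq:N})}, then $x'(0)$
is a trivial infinitesimal motion.
\end{lemma}

\begin{proof}
Fix a vertex $1$ and put $y_i=x_i-x_1$. By polarization, the products
$\ip{y_i}{y_j}$ are constant. Suppose that a combination
$z(t)=\sum_ic_iy_i(t)$ vanishes at $t=0$. Then $\ip zz=\ip z{y_j}=0$ for all $t$
and $j$. Dividing by $t^2$ and by $t$ respectively, and letting $t\to0$, we find
that $z'(0)$ is null and orthogonal to every $y_j(0)$. By (\ref{eq:N}),
$z'(0)=0$.

Hence $y_i(0)\mapsto y_i'(0)$ defines a linear map $L$ on the span $W$ of the
$y_i(0)$. Differentiating $\ip{y_i}{y_j}$ shows that the bilinear form
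$\ip{Lw}{a}$ on $W\times\R^m$ is skew-symmetric on $W\times W$. Extend it to a
skew-symmetric form on $\R^m$ which vanishes on $W'\times W'$, for some
complement $W'$ of $W$. The extension is $\ip{A\,\cdot\,}{\cdot\,}$ for a skew
map $A$ with $A|_W=L$. Then $x_i'(0)=Ax_i(0)+b$, where $b=x_1'(0)-Ax_1(0)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $p$ be an $S$-regular point of a graph $G$ in $\E^m$ or $\M^m$ which
satisfies \textup{(\ref{eq:N})}. Then $(G,p)$ has an $S$-symmetric finite flex
if and only if $Z(p)\ne T(p)$.
\end{prop}

\begin{proof}
Let $u\in Z(p)\setminus T(p)$. The constant rank theorem for $f_G|_P$ gives a
symmetric finite motion whose initial velocity is a positive multiple of $u$. By
Lemma~\ref{lem:trivial}, some squared distance is not constant along it. Being
analytic in $t$, this squared distance differs from its initial value throughout
some interval $(0,\delta]$. Rescaling $t$ gives a finite flex.

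Now let $Z(p)=T(p)$. The group acts on the pairs $(A,b)$, with $A$ skew, by
$(A,b)\mapsto(sAs^{-1},sb)$. Let $K$ be the space of fixed pairs. For $y\in P$
consider the linear map
\[
e_y:K\to T(y),\qquad (A,b)\mapsto(Ay_i+b)_{i\in V}.
\]
It is onto. Indeed, the pairs which produce a given element of $T(y)$ form an
$S$-invariant affine subspace. The action preserves the sum of the squares of
the entries, so it fixes the point of this subspace nearest to $0$.

The rank of a matrix cannot drop under a small perturbation. So for $y\in P$
near $p$,
\[
\dim T(y)=\rank e_y\ \ge\ \rank e_p=\dim Z(p)=\dim Z(y),
\]
and hence $Z(y)=T(y)$. Along any symmetric finite motion, the velocity
$x'(t)\in Z(x(t))$ is therefore trivial for small $t$. All squared distances
have derivative zero for these $t$, so the motion is not a flex.
\end{proof}

\begin{theorem}[Transfer of finite flexes]\label{thm:finite}
Let $p$ be an $S$-regular point of $G$ in $\E^d$. Let $(G*o,q)$ be any
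$S^*$-symmetric cone over $(G,p)$ in $\E^{d+1}$, or one in $\M^{d+1}$ which
satisfies \textup{(\ref{eq:N})}. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $(G,p)$ has an $S$-symmetric finite flex;
\item[(ii)] $(G*o,q)$ has an $S^*$-symmetric finite flex, which may be taken to
be pinned.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:regular}, $q$ is $S^*$-regular. Apply
Proposition~\ref{prop:criterion} to both frameworks and use
Theorem~\ref{thm:first}(iii).
\end{proof}

\subsection{Minkowskian cones where the transfer fails}

Nothing in this subsection is needed for the theorems of \cite{SW}. We show that
some hypothesis on Minkowskian cones is necessary in Theorem~\ref{thm:finite}.
The cause is the known fact that, for an indefinite form, configurations with
equal distances need not be related by an isometry (see \cite{GT}).

\begin{examp}\upshape
Let $S$ be trivial and let $G$ be the path with edges $12$ and $23$, placed at
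$p_1=(-1,1)$, $p_2=(0,1)$, $p_3=(1,1)$. The differential of $f_G$ has rank $2$,
so $p$ is regular, and the path flexes by bending at $p_2$. Take the cone
$q_i=(p_i,1)$ in $\M^3$. Along any pinned motion,
\[
\ip{q_2}{q_2}=\ip{q_1}{q_2}=\ip{q_3}{q_2}=0,\qquad
\ip{q_1}{q_1}=\ip{q_3}{q_3}=1 .
\]
For small $t$ the vector $q_2$ is non-zero and null, so the form has rank one on
$q_2^\perp$. This forces $\ip{q_1}{q_3}^2=1$. By continuity $\ip{q_1}{q_3}$, and
with it every squared distance, is constant for small $t$. So the cone has no
finite flex. \hfill$\square$
\end{examp}

\begin{remark}\upshape
The transfer can fail only if the form is degenerate on the span $W$ of the
$q_i$, as it is in the example. If $W$ contains a timelike vector, then
(\ref{eq:N}) holds. In the remaining case $W$ is positive definite, and the
component $\tau$ of $(0,\dots,0,1)$ in $W^\perp$ is timelike and fixed by $S^*$.
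Suppose that $q$ is $S^*$-regular and has no symmetric flex, and let
$u\in Z(q)$. Then $(\ip{u_i}{\tau}\tau)_i$ also lies in $Z(q)$, and by the
constant rank theorem both are initial velocities of paths which preserve all
squared distances. So in the proof of Lemma~\ref{lem:trivial}, both $z'(0)$ and
$\ip{z'(0)}{\tau}\tau$ are null. Hence $z'(0)$ is a null vector orthogonal to
$\tau$, and is zero. This was the only use of (\ref{eq:N}).
\end{remark}

\section{Spherical and hyperbolic frameworks as cones}

The sphere $\Sph^d\subset\E^{d+1}$ is the quadric $\ip aa=1$, and hyperbolic
space $\Hyp^d\subset\M^{d+1}$ is the upper sheet of $\ip aa=-1$. As in
\cite{SW}, a framework $(G,q)$ in either space is modeled by the pinned
framework $(G*o,q)$. The bars at $o$ keep the joints on the quadric, keep their
velocities tangent to it, and absorb the normal components of forces. Two points
at intrinsic distance $\theta$ have squared distance $2-2\cos\theta$ or
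$2\cosh\theta-2$, which determines $\theta$. The infinitesimal isometries are
the skew maps. So the motions, trivial motions, self-stresses and flexes of
$(G,q)$ are those of the pinned cone. We call $q$ \emph{$S^*$-regular} in
$\Sph^d$ or $\Hyp^d$ if it minimizes $\dim Z_o$ among the symmetric
configurations in that space.

\begin{theorem}[Transfer to $\Sph^d$ and $\Hyp^d$]\label{thm:curved}
Let $(G,q)$ be an $S^*$-symmetric framework in $\Sph^d$ or $\Hyp^d$ which
projects centrally to the framework $(G,p)$ in $\E^d$, so that
$q_i=\alpha_i(p_i,1)$. Then
\begin{enumerate}
\item[(i)] their spaces of symmetric infinitesimal motions are isomorphic, by a
map under which the trivial motions correspond;
\item[(ii)] their spaces of symmetric self-stresses are isomorphic;
\item[(iii)] $p$ is $S$-regular if and only if $q$ is $S^*$-regular;
\item[(iv)] when $p$ is $S$-regular, one of the frameworks has a symmetric
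finite flex if and only if the other does.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Theorem~\ref{thm:first}. By density there is an
$S$-regular point $\bar p$ with all $\|\bar p_i\|<1$. Its cone with
$\alpha_i=(1+\eps\|\bar p_i\|^2)^{-1/2}$ has the joints of $G$ in the upper
hemisphere or in $\Hyp^d$, and is $S^*$-regular by Theorem~\ref{thm:regular}. So
regularity in the hemisphere, the sphere or hyperbolic space is the same as
regularity of the cone, and (iii) is Theorem~\ref{thm:regular}. Part (iv) is
Theorem~\ref{thm:finite}: in the hyperbolic case $q_i-q_o$ is timelike, so
(\ref{eq:N}) holds.
\end{proof}

\section{Further remarks}

\subsection{The whole sphere, de Sitter space and body-bar frameworks}

The signs of the $\alpha_i$ played no role, so Theorem~\ref{thm:curved} allows
orbits of joints in both open hemispheres. Frameworks in de Sitter space, the
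quadric $\ip aa=1$ in $\M^{d+1}$, are also modeled by pinned cones. When they
project to $\E^d$, Theorem~\ref{thm:first} applies to them, and so does
Theorem~\ref{thm:finite} if their span is non-degenerate. The body-bar transfer
\cite[Theorem 6.1]{SW} is Theorem~\ref{thm:curved} for a particular class of
graphs.

\subsection{Cables and struts}

An infinitesimal motion of a tensegrity framework must make
$(p_i-p_j)\cdot(u_i-u_j)$ non-positive on cables, non-negative on struts and
zero on bars. Let the edges at $o$ be bars, and exchange cable and strut on each
edge with $\alpha_i\alpha_j<0$. By (\ref{eq:strain}), the map (\ref{eq:lift}) is
then a bijection from the infinitesimal motions of the tensegrity framework to
those of its pinned cone, and trivial motions correspond as before. This gives
the tensegrity transfer \cite[Theorem 6.5 and Corollary 6.6]{SW} with no appeal
to a stress criterion.

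\begin{thebibliography}{99}

\bibitem{AH} M. Adrian-Himmelmann, \emph{Intrinsic rigidity of bar-and-joint
frameworks on Riemannian manifolds}, arXiv:2610.17004.

\bibitem{AR} L. Asimow and B. Roth, \emph{The rigidity of graphs}, Trans. Amer.
Math. Soc. \textbf{245} (1978), 279--289.

\bibitem{CNSW} K. Clinch, A. Nixon, B. Schulze and W. Whiteley, \emph{Pairing
symmetries for Euclidean and spherical frameworks}, arXiv:1906.00578.

\bibitem{Dewar} S. Dewar, \emph{Equivalence of continuous, local and
infinitesimal rigidity in normed spaces}, arXiv:1809.01871.

\bibitem{DLMNSV} S. Dewar, A. La Porta, R. Monks, A. Nixon, K. Stokes and
J. Vermant, \emph{Rigidity on compact surfaces through hyperbolic symmetries},
arXiv:2607.05023.

\bibitem{GT} S. J. Gortler and D. P. Thurston, \emph{Generic global rigidity in
complex and pseudo-Euclidean spaces}, arXiv:1212.6685.

\bibitem{Izm1} I. Izmestiev, \emph{Projective background of the infinitesimal
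rigidity of frameworks}, arXiv:0804.2694.

\bibitem{Izm2} I. Izmestiev, \emph{Statics and kinematics of frameworks in
Euclidean and non-Euclidean geometry}, arXiv:1707.02172.

\bibitem{Pog} A. V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces},
Amer. Math. Soc., Providence, 1973.

\bibitem{SalW} F. V. Saliola and W. Whiteley, \emph{Some notes on the
equivalence of first-order rigidity in various geometries}, arXiv:0709.3354.

\bibitem{Sch} B. Schulze, \emph{Symmetry as a sufficient condition for a finite
flex}, arXiv:0911.2424.

\bibitem{SWorbit} B. Schulze and W. Whiteley, \emph{The orbit rigidity matrix of
a symmetric framework}, arXiv:1006.0788.

\bibitem{SW} B. Schulze and W. Whiteley, \emph{Coning, symmetry and spherical
frameworks}, arXiv:1108.2174.

\bibitem{Wcones} W. Whiteley, \emph{Cones, infinity and 1-story buildings},
Structural Topology \textbf{8} (1983), 53--70.

\end{thebibliography}

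\end{document}
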